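# Subblock constraints cost rate: a proof by halving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tandon, Kiah and Motani proved three strict inequalities between the asymptotic rates of binary codes with weight constraints on subblocks and on whole codewords. Their proof develops sphere-packing bounds in the constrained spaces. We replace these bounds by one averaging step: the larger space, taken at half the length, is embedded at random in the smaller one. This proves all three inequalities at once. It also strictly improves the explicit gaps and ranges of their theorems.

## 1. The theorem

Logarithms are to base 2, and $h$ is the binary entropy function. Fix integers $0<w<L$ and put
$$\omega=w/L,\qquad v=\min(w,L-w),\qquad \theta=v/L\le \tfrac12 .$$
Let $B_=$ and $B_\ge$ be the sets of words in $\{0,1\}^L$ of weight exactly $w$ and at least $w$. Write $b=|B_=|$ and $s=|B_\ge|$.

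For a set $Z$ of binary words, $A(Z,d)$ is the largest size of a code in $Z$ with minimum Hamming distance at least $d$. Given $0<\delta\le 1/2$ and a family $Y$ of spaces $Y_m\subseteq\{0,1\}^{mL}$, define its rate and capacity by
$$R(Y)=\limsup_{m\to\infty}\frac{\log A(Y_m,\lfloor\delta mL\rfloor)}{mL},\qquad c(Y)=\lim_{m\to\infty}\frac{\log|Y_m|}{mL}.$$
We compare four families.

| Codes | Space | Rate | Capacity |
|---|---|---|---|
| constant subblock-composition | $B_=^m$ | $\gamma$ | $\frac1L\log b$ |
| subblock energy-constrained | $B_\ge^m$ | $\sigma$ | $\frac1L\log s$ |
| constant weight | weight $=mw$ | $\alpha$ | $h(\omega)$ |
| heavy weight | weight $\ge mw$ | $\eta$ | $h(\max(\omega,\frac12))$ |

In [1], the upper limits defining $\alpha$ and $\eta$ run over all lengths. This can only increase them, so our results also hold with that definition.

The three rate gaps are
$$G_1=\alpha-\gamma,\qquad G_2=\eta-\sigma,\qquad G_3=\sigma-\gamma .$$
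Let $\Delta_1,\Delta_2,\Delta_3$ be the corresponding differences of capacities.

Each $\Delta_i$ is positive. Under independent Bernoulli$(\omega)$ bits, a word of weight $w$ has probability $2^{-Lh(\omega)}$. If $\omega\ge\frac12$, heavier words have at least this probability. Neither $B_=$ nor $B_\ge$ contains the zero word, so $b<2^{Lh(\omega)}$, and $s<2^{Lh(\omega)}$ when $\omega\ge\frac12$. The remaining cases follow from $b<s<2^L$.

The main result of [1] is the following.

**Theorem A** (Tandon, Kiah and Motani [1, Theorems 5–7 and the accompanying remarks]).

1. *For all $0<w<L$, the three gaps are positive when $\delta$ is sufficiently small.*
2. *Let $L=2w\ge4$. Put $K_1=K_3=w^2$, $K_2=w(w+1)$ and*
$$f_i(\delta)=\Delta_i-h(\delta)+\frac1L\,h\!\left(\frac{L\delta}{4}\right)+\frac\delta4\log K_i .$$
*Then $f_i$ has a smallest positive root $\delta_i$, and $G_i\ge f_i(\delta)>0$ for $0<\delta<\delta_i$.*

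### Previous proofs

Part 1 alone is easy, since Gilbert's bound gives $G_i\ge\Delta_i-h(\delta)$. The work lies in gaining the last two terms of $f_i$.

In [1], these terms come from two asymptotic sphere-packing theorems. One rests on the formula for ball sizes in $B_=^m$. The other rests on a case analysis bounding the smallest ball in $B_\ge^m$. They are combined, in three separate comparisons, with Gilbert–Varshamov bounds and a theorem of Bachoc et al. [4] on heavy weight codes.

Later work sharpens the sphere-packing bounds in some ranges [2] and evaluates better Gilbert–Varshamov bounds [3]. Both refine the counting of balls. I know of no other proof of part 2.

### What is new

**Theorem 1.** *For all $0<w<L$, all $0<\delta\le\frac12$ and $i=1,2,3$,*
$$G_i\ \ge\ \Delta_i-(1-\theta)\,h(\delta).$$
*In particular, $G_i\ge\Delta_i-\frac12h(\delta)$ when $L=2w$.*

The proof, in Section 2, uses no sphere-packing bound and counts no ball in a constrained space. Section 3 checks that the new bound strictly exceeds $f_i$ throughout the range of Theorem A, which therefore follows in full. Only textbook estimates of binomial coefficients are assumed.

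Section 4 is a supplement and is not needed for Theorem A. It extends the range of positivity for $L=2w$ from $\delta<\delta_i<1/L$ to $\delta$ of order $L^{-1/2}$.

The averaging principle is that of Bassalygo and Elias [5]. Its graph version is the no-homomorphism lemma of Albertson and Collins [6]; see [7, 8] for uses in coding theory. The substitution $0\mapsto01$, $1\mapsto10$ is classical. It identifies constant subblock-composition codes for $L=2$ with unrestricted codes [9], a fact used in [1] for $G_1$ when $L=2$. The contribution here is to randomize this substitution, extend it to $B_\ge$, and use it to compare the two unknown rates directly.

## 2. Proof of Theorem 1

**Lemma.** *Let $B$ be $B_=$ or $B_\ge$. There is a random injection $\varphi:\{0,1\}^v\to B$ that at most doubles distances, such that $\varphi(u)$ is uniform on $B$ for each fixed $u$.*

*Proof.* For $B_=$, substitute $0\mapsto01$ and $1\mapsto10$, append $L-2v$ equal bits to reach weight $w$, and apply a uniformly random permutation of the coordinates.

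For $B_\ge$, pick $y\in B_\ge$ uniformly and cut it after its $w$-th one, into a head and a tail. Let $\ell$ be the length of the tail. The head has $w$ ones and $L-w-\ell$ zeros. Given the head, the tail is uniform on $\{0,1\}^\ell$.

A *switch* is either one position of the tail, or a pair of positions of the head holding a zero and a one. Since
$$\ell+\min(w,L-w-\ell)\ge v,$$
we can choose $v$ disjoint switches, depending only on the head. Obtain $y_u$ from $y$ by complementing the $j$-th switch whenever $u_j=1$. The map $u\mapsto y_u$ is injective and at most doubles distances.

For fixed $u$, switching preserves the weight of the head and leaves the tail uniform. So $y_u\in B_\ge$, and its weight has the same distribution as that of $y$. Put $\varphi(u)=\pi(y_u)$, where $\pi$ is an independent uniform permutation of the coordinates. Then $\varphi(u)$ is uniform on $B_\ge$. ∎

*Proof of Theorem 1.* Write $G_i=R(Y)-R(X)$, where $X_m=B^m$ and $B$ is $B_=$ or $B_\ge$. For $Z\in\{X,Y\}$, define the optimal density and the redundancy by
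$$D(Z_m)=\frac{A(Z_m,\lfloor\delta mL\rfloor)}{|Z_m|},\qquad r(Z)=c(Z)-R(Z)=\liminf_{m\to\infty}\frac{-\log D(Z_m)}{mL}.$$

Let $k=\lfloor\theta m\rfloor$, so that $kL\le mv$ and $2k\le m$. Pad the words of $Y_k$ with zeros to length $mv$ and cut them into $m$ pieces of length $v$. Applying independent copies of $\varphi$ to the pieces gives a random injection $\Phi:Y_k\to X_m$. It at most doubles distances, and it sends each fixed word to a uniform point of $X_m$.

Let $C\subseteq X_m$ be an optimal code. Then $\Phi^{-1}(C)$ is a code in $Y_k$ with distance at least $\frac12\lfloor\delta mL\rfloor\ge\lfloor\delta kL\rfloor$. Its expected size is $|Y_k|\,D(X_m)$. Hence
$$D(X_m)\le D(Y_k).$$
Since $k/m\to\theta$, this gives $r(X)\ge\theta\,r(Y)$.

Next, the Hamming balls of radius $\delta mL$ around a maximal code cover $Y_m$, and each has at most $2^{mLh(\delta)}$ points. This is Gilbert's bound, $r(Y)\le h(\delta)$. Therefore
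$$G_i=\Delta_i-r(Y)+r(X)\ \ge\ \Delta_i-(1-\theta)\,r(Y)\ \ge\ \Delta_i-(1-\theta)\,h(\delta).\qquad∎$$

## 3. Theorem 1 implies Theorem A

Part 1 holds because $\Delta_i>0$ and $h(\delta)\to0$ as $\delta\to0$.

For part 2, let $L=2w\ge4$ and $0<\delta\le1/L$. The inequalities $x\le-\ln(1-x)\le x/(1-x)$ give
$$x\log\frac{e^{1-x}}{x}\le h(x)\le x\log\frac ex\qquad(0<x<1).\tag{1}$$
We have $4K_i/L\le L+2\le 3/(2\delta)<\sqrt e/\delta$ and $\delta\le\frac14$. So, by (1),
$$\frac1L\,h\!\left(\frac{L\delta}4\right)+\frac\delta4\log K_i\ \le\ \frac\delta4\log\frac{4eK_i}{L\delta}\ <\ \frac\delta2\log\frac{e^{3/4}}{\delta}\ \le\ \frac{h(\delta)}2 .$$
With Theorem 1, this yields
$$f_i(\delta)<\Delta_i-\tfrac12h(\delta)\le G_i\qquad(0<\delta\le1/L).\tag{2}$$

It remains to place the root $\delta_i$ in this interval. Since $\Delta_1=\Delta_2+\Delta_3$ and $b=\binom L{L/2}\ge2^L/\sqrt{2L}$,
$$\Delta_i\le\Delta_1\le\frac{\log(2L)}{2L}<\tfrac12h(1/L).$$
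The last step uses (1) and $e^{3/4}>2$. By (2), $f_i(1/L)<0$, whereas $f_i(0)=\Delta_i>0$. So the continuous function $f_i$ has a smallest positive root $\delta_i<1/L$, and
$$G_i>f_i(\delta)>0\qquad(0<\delta<\delta_i).\qquad∎$$

**Remarks.** By (2), the new bound is still positive at $\delta=\delta_i$, so all three ranges grow strictly. For $L=4$, the thresholds move from about $0.130,\ 0.033,\ 0.061$ to about $0.193,\ 0.046,\ 0.090$.

The case $L=2$ is treated separately in [1], with thresholds $1/2,\ 0.056,\ 0.084$. Theorem 1 includes this case and gives positivity below $1/2,\ 0.083,\ 0.140$.

For $w\ne L/2$, no threshold is stated in [1]. Theorem 1 supplies one, but I do not claim that it dominates the numerical gap bounds plotted there for such $w$.

## 4. Supplement: a range of order $L^{-1/2}$

**Theorem 2.** *Let $L=2w$ and $p=2^{-L}\binom Lw$. Then:*

- *$G_1>0$ if $\delta<p/2$;*
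- *$G_2>0$ if $\delta<p/4$;*
- *$G_3>0$ if $e(1+2L\delta)\le(1+p)/(2p)$.*

Since $p\sim\sqrt{2/(\pi L)}$, each range has length of order $L^{-1/2}$ as $L\to\infty$.

*Proof.* Keep the notation $X_m=B^m$ and $Y_m$. Take $m$ large enough that $d=\lfloor\delta mL\rfloor\ge1$. Let $N$ be the set of binary words at distance less than $d$ from $X_m$, and let $C\subseteq X_m$ and $I\subseteq Y_m$ be optimal codes of distance $d$.

For any $a\in\mathbb F_2^{mL}$, delete from $I$ the words in $N+a$ and insert the words of $(C+a)\cap Y_m$. The result is again a code of distance $d$ in $Y_m$. Since $I$ is optimal,
$$|(C+a)\cap Y_m|\le|I\cap(N+a)|.$$
Summing over $a$ gives
$$|C|\,|Y_m|\le|I|\,|N|.\tag{3}$$
This is a version, relative to a subset, of an inequality of Zhang for vertex-transitive graphs [10, Proposition 2.3].

Put $t=L\delta$ and $W(z)=\sum_{x\in\{0,1\}^L}z^{\operatorname{dist}(x,B)}$. Distance to $B^m$ adds over blocks, so $|N|\le(z^{-t}W(z))^m$ for $0<z\le1$. By (3),
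$$G_i\ge c(Y)-\frac1L\log\bigl(z^{-t}W(z)\bigr).\tag{4}$$

For $i=1,2$ we have $c(Y)=1$, so the right side of (4) vanishes at $z=1$. The logarithmic derivative of $z^{-t}W(z)$ there is $\mu-t$, where $\mu$ is the mean distance from a uniform word to $B$. Thus $G_i>0$ whenever $t<\mu$, by taking $z$ slightly below 1. For $B_\ge$,
$$\mu=2^{-L}\sum_{j=0}^{w-1}(w-j)\binom Lj=2^{-L}w\sum_{j=0}^{w-1}\left[\binom{L-1}{j}-\binom{L-1}{j-1}\right]=\frac{Lp}4 .$$
For $B_=$, symmetry gives $\mu=Lp/2$. This proves the first two claims.

For $i=3$, every binomial coefficient $\binom Lj$ is at most $b$, so $W(z)\le b(1+z)/(1-z)$. At $z=t/(1+t)$,
$$z^{-t}W(z)\le b(1+2t)(1+1/t)^t<eb(1+2t).$$
Since $c(Y)=\frac1L\log s$ and $s/b=(1+p)/(2p)$, the third claim follows from (4). ∎

The question raised in [1], whether the gaps stay positive whenever the rates are positive, is not settled here.
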